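\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Dual $-1$ Hahn polynomials]
{Dual $-1$ Hahn polynomials: bispectrality from two $2\times 2$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Tsujimoto, Vinet and Zhedanov
that the dual $-1$ Hahn polynomials are eigenfunctions of a Dunkl shift
operator of second order. Only the recurrence relation is used. The
Jacobi matrix is a sum of two block-diagonal matrices whose $2\times2$
blocks have constant trace and determinant. By the Cayley--Hamilton
theorem, one of the summands is a divided difference operator. Its
diagonal part, up to a sign and a constant on the odd degrees, is the
required operator. Both parities of $N$ are treated at once and all
coefficients are found explicitly. The 5-term equation on the grid and
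the generalized Leonard pair follow.
\end{abstract}

\maketitle

\section{Introduction}

Several families of orthogonal polynomials $P_n(x)$ which arise from the
Askey scheme when $q\to-1$ are eigenfunctions of Dunkl shift operators.
These operators are built from the shifts $T^jf(x)=f(x+j)$ and the
reflection $Rf(x)=f(-x)$. For the Bannai--Ito polynomials the operator
has first order \cite{TVZ_BI}. On the orthogonality grid it gives a
3-term difference equation, which expresses the Leonard duality
\cite{Leonard}, \cite{Ter}.

The dual $-1$ Hahn polynomials were introduced by Tsujimoto, Vinet and
Zhedanov \cite{TVZ}. The main result of their paper is the equation
\begin{equation}\label{main}
HP_n(x)=2nP_n(x),
\end{equation}
where
\begin{equation}\label{H_form}
\begin{split}
H={}&E_1(x)(T^4-I)+E_2(x)(T^{-4}-I)\\
&+G_1(x)(T^2R-I)+G_2(x)(T^{-2}R-I).
\end{split}
\end{equation}
Here $I$ is the identity and $E_i,G_i$ are explicit rational functions.
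On the grid, \eqref{main} becomes a 5-term difference equation.

The derivation in \cite{TVZ} starts from the difference operator $L_q$
of the dual $q$-Hahn polynomials and takes the singular limit of
$(L_q^2+2L_q)/(1+q)$. Four coefficients have to be computed in each of
four parity cases. Genest, Vinet and Zhedanov later found two other
routes. In \cite{GVZ_CBI} they apply the same method to the
Askey--Wilson operator and obtain an equation for the complementary
Bannai--Ito polynomials, of which the dual $-1$ Hahn polynomials are a
limit. In \cite{GVZ_alg} they take the grid as known and construct the
5-diagonal matrix by solving the commutation relations of a quadratic
algebra, separately for each parity of $N$. The polynomials can also be
expressed through two families of ordinary dual Hahn polynomials
\cite{TVZ}; see \cite{Castillo} for a general treatment of such
decompositions.

Our purpose is to derive \eqref{main} from the recurrence relation
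alone. No previously known difference equation, hypergeometric formula
or weight function is needed. We define two operators by their action on
the basis $P_n$: a block-diagonal part $K$ of the Jacobi matrix, and the
projector $\Pi$ on the odd degrees. A combination of $K$, $\Pi$ and
$\Pi K+K\Pi$ is visibly diagonal, with eigenvalues $2n$. The one point
to prove is that $K$ and $\Pi$ are divided differences, and for $K$ this
amounts to computing two traces and two determinants. The proof occupies
Sections 3 and 4. Sections 5 and 6 give its consequences on the grid.

The ingredients have precedents. Jacobi matrices of $-1$ polynomials
were written as combinations of two block-diagonal involutions in
\cite{DVZ}, \cite{DTVZ}. The projector $\Pi$ is the ``hidden'' symmetry
of \cite{GVZ_CBI}; its commutation rule with $x$ and its block form on
the grid are in \cite{GVZ_alg}. Up to affine changes, the operators $K$
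and $x-K$ and their quadratic relations belong to the polynomial
representation of the degenerate double affine Hecke algebra studied by
Groenevelt \cite{Gro} (see also \cite{GVZ_W}). What we add is to read
these relations off the recurrence coefficients, to deduce the operator
from the relations, and to express $H$ by formula \eqref{H_def} below.

\section{The recurrence relation and its limit $q\to-1$}

This section only recalls the definition and fixes the notation. The
monic dual $q$-Hahn polynomials $p_n(x)$ are generated by
\cite[\S14.7]{KLS}
$$
xp_n=p_{n+1}+(1+\gamma\delta q-A_n-C_n)p_n+A_{n-1}C_np_{n-1},
$$
where $N$ is a positive integer and
$$
A_n=(1-q^{n-N})(1-\gamma q^{n+1}),\qquad
C_n=\gamma q(1-q^n)(\delta-q^{n-N-1}).
$$
Following \cite{TVZ}, put $q=-e^{\ve}$ and take
$(\gamma,\delta)=(e^{-\alpha\ve},e^{-\beta\ve})$ for even $N$ and
$(\gamma,\delta)=(-e^{\alpha\ve},-e^{\beta\ve})$ for odd $N$. The monic
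dual $-1$ Hahn polynomials, denoted $R_n^{(-1)}$ in \cite{TVZ}, are
$$
P_n(x)=\lim_{\ve\to0}\,(1+q)^{-n}p_n\big((1+q)x\big).
$$
The two cases merge if we use the parameters
\begin{equation}\label{abc}
\begin{array}{c|ccc}
 & a & b & c\\ \hline
N \text{ even} & 2N+1-\alpha-\beta & 1-\alpha-\beta & 1-\alpha+\beta\\
N \text{ odd} & \beta-\alpha-1 & 1+\alpha+\beta & -2N-1-\alpha-\beta
\end{array}
\end{equation}
and the abbreviations
$$
r_m=4m+b+c-2,\qquad t_m=4m-a .
$$
Indeed, since $(1-e^{k\ve})/(1+q)\to k$, in both cases the quantities
$$
1+\gamma\delta q,\quad A_{2m-1},\quad C_{2m},\quad A_{2m},\quad C_{2m+1},
$$
divided by $1+q$, tend respectively to
$$
b,\quad r_m,\quad -4m,\quad t_m+b,\quad -(t_m+c).
$$
Hence the limit polynomials exist and satisfy
\begin{equation}\label{rec}
\begin{split}
xP_{2m}&=P_{2m+1}+aP_{2m}-4m\,r_mP_{2m-1},\\
xP_{2m+1}&=P_{2m+2}-(a+2)P_{2m+1}-(t_m+b)(t_m+c)P_{2m},
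\end{split}
\end{equation}
with $P_0=1$ and $P_{-1}=0$.

In the next two sections $a,b,c$ are arbitrary complex numbers, and
\eqref{rec} defines $P_n$ for all $n\ge0$. Each $P_n$ is monic of degree
$n$, so these polynomials form a basis of $\mathbb C[x]$.

\section{Two reflection operators}

Let $X$ be the operator of multiplication by $x$. Divided differences
can be recognized by their product rule. Namely, let $h$ be a number,
$\phi$ a polynomial and $D$ a linear operator on $\mathbb C[x]$ such
that
\begin{equation}\label{rule}
D1=0,\qquad DX=(h-X)D+\phi(X).
\end{equation}
Then
\begin{equation}\label{dd}
Df(x)=\phi(x)\,\frac{f(x)-f(h-x)}{2x-h}.
\end{equation}
Indeed, \eqref{rule} determines $D$ successively on $1,x,x^2,\dots$, and
the operator \eqref{dd} satisfies \eqref{rule} because
$$
xf(x)-(h-x)f(h-x)=(h-x)\big(f(x)-f(h-x)\big)+(2x-h)f(x).
$$
We apply this twice.

(i) Define the projector $\Pi$ by
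$$
\Pi P_{2m}=0,\qquad \Pi P_{2m+1}=P_{2m+1}.
$$
By \eqref{rec} we have $\Pi XP_{2m}=(x-a)P_{2m}$ and
$\Pi XP_{2m+1}=-(a+2)P_{2m+1}$. Together these say that
$\Pi X=(-2-X)\Pi+X-a$. Therefore
\begin{equation}\label{Pi}
\Pi f(x)=F(x)\big(f(x)-f(-x-2)\big),\qquad F(x)=\frac{x-a}{2(x+1)}.
\end{equation}

(ii) Define the operator $K$ by $KP_0=0$ and, for $m\ge1$,
\begin{equation}\label{K_def}
KP_{2m-1}=P_{2m}-r_mP_{2m-1},\qquad KP_{2m}=4m\,(P_{2m}-r_mP_{2m-1}).
\end{equation}
Put $M=X-K$. Subtracting \eqref{K_def} from \eqref{rec} we get, for
$m\ge0$,
\begin{align*}
MP_{2m}&=P_{2m+1}-t_mP_{2m},\\
MP_{2m+1}&=(t_m+b+c)P_{2m+1}-(t_m+b)(t_m+c)P_{2m}.
\end{align*}
Thus $K$ acts on each pair $P_{2m-1},P_{2m}$, and $M$ on each pair
$P_{2m},P_{2m+1}$, by the respective matrices
$$
\begin{pmatrix}-r_m&-4m\,r_m\\ 1&4m\end{pmatrix},\qquad
\begin{pmatrix}-t_m&-(t_m+b)(t_m+c)\\ 1&t_m+b+c\end{pmatrix}.
$$
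The first has trace $2-b-c$ and determinant $0$. The second has trace
$b+c$ and determinant $bc$. None of these numbers depends on $m$. The
Cayley--Hamilton theorem, together with $KP_0=0$, hence gives
$$
K^2+(b+c)K=2K,\qquad (M-b)(M-c)=0
$$
on all of $\mathbb C[x]$. With $M=X-K$ the second relation reads
$$
(X-b)(X-c)-XK-KX+K^2+(b+c)K=0,
$$
and the first reduces it to $KX=(2-X)K+(X-b)(X-c)$. This is again of the
form \eqref{rule}, so
\begin{equation}\label{K}
Kf(x)=G(x)\big(f(x)-f(2-x)\big),\qquad G(x)=\frac{(x-b)(x-c)}{2(x-1)}.
\end{equation}

\section{Difference equation}

Introduce the operator
\begin{equation}\label{H_def}
H=K-\Pi K-K\Pi-(b+c)\Pi .
\end{equation}
From the definitions of $\Pi$ and $K$,
\begin{align*}
HP_{2m}&=(I-\Pi)KP_{2m}=4m\,P_{2m},\\
HP_{2m-1}&=-\Pi KP_{2m-1}-(b+c)P_{2m-1}=(4m-2)P_{2m-1}.
\end{align*}
This is the eigenvalue equation \eqref{main}.

It remains to write $H$ out. By \eqref{Pi} and \eqref{K},
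\begin{align*}
\Pi Kf&=F(x)G(x)\big(f(x)-f(2-x)\big)\\
&\qquad-F(x)G(-x-2)\big(f(-x-2)-f(x+4)\big),\\
K\Pi f&=G(x)F(x)\big(f(x)-f(-x-2)\big)\\
&\qquad-G(x)F(2-x)\big(f(2-x)-f(x-4)\big).
\end{align*}
Since $H1=0$, the operator $H$ has the form \eqref{H_form}, where
$E_1,E_2,G_1,G_2$ are the coefficients of $f(x+4)$, $f(x-4)$, $f(-x-2)$,
$f(2-x)$ in $Hf$. Using the partial fractions
$$
F(x)=\frac12-\frac{a+1}{2(x+1)},\qquad
G(x)=\frac{x+1-b-c}{2}+\frac{(b-1)(c-1)}{2(x-1)}
$$
for the last two of them, we find
\begin{equation}\label{coef}
\begin{aligned}
E_1(x)&=-F(x)G(-x-2)=\frac{(x-a)(x+b+2)(x+c+2)}{4(x+1)(x+3)},\\
E_2(x)&=-G(x)F(2-x)=-\frac{(x+a-2)(x-b)(x-c)}{4(x-1)(x-3)},\\
G_1(x)&=F(x)\big(G(x)+G(-x-2)+b+c\big)
=\frac{(b-1)(c-1)(x-a)}{(x^2-1)(x+3)},\\
G_2(x)&=G(x)\big(F(x)+F(2-x)-1\big)
=\frac{(a+1)(x-b)(x-c)}{(x^2-1)(x-3)}.
\end{aligned}
\end{equation}
We have thus proved the following.

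\medskip
\noindent{\bf Theorem.} {\it For all complex $a,b,c$ and all $n\ge0$,
the polynomials \eqref{rec} satisfy $HP_n=2nP_n$, where $H$ is the
operator \eqref{H_form} with the coefficients \eqref{coef}. In
particular, $H$ preserves the degree of every nonconstant polynomial.}
\medskip

Inserting either row of \eqref{abc} in \eqref{coef} gives, factor by
factor, the corresponding coefficients of \cite[Section 6]{TVZ}. For
example, for even $N$
$$
G_1(x)=\frac{(\alpha^2-\beta^2)(x+\alpha+\beta-2N-1)}{(x^2-1)(x+3)},
$$
and for odd $N$
$$
G_1(x)=\frac{(\alpha+\beta)(\alpha+\beta+2N+2)(x+1+\alpha-\beta)}{(1-x^2)(x+3)}.
$$

\section{The difference equation on the grid}

We return to the parameters \eqref{abc}. For both parities of $N$ the
grid of \cite{TVZ} is
$$
y_s=(-1)^s(b+2s),\qquad s=0,1,\dots,N .
$$
It begins at $y_0=b$. It ends at $y_N=a$ for even $N$ and at $y_N=c$ for
odd $N$. We assume that its points are distinct, which means that
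$b\ne-1,-3,\dots,1-2N$. This is so under the positivity conditions of
\cite{TVZ}: $\alpha,\beta>N$ for even $N$, and either $\alpha,\beta>-1$
or $\alpha,\beta<-N$ for odd $N$. Under these conditions the recurrence
coefficients
$$
u_{2m}=-4m\,r_m,\qquad u_{2m+1}=-(t_m+b)(t_m+c)
$$
satisfy $u_1,\dots,u_N>0$.

The reflection $x\mapsto-x-2$ exchanges $y_{2j}$ and $y_{2j+1}$. The
reflection $x\mapsto2-x$ exchanges $y_{2j-1}$ and $y_{2j}$. Only an end
point can be left without a partner in the grid: it is $a$ for the first
reflection, and $b$ or $c$ for the second. But \eqref{dd} shows that
$\Pi f$ is divisible by $x-a$, and $Kf$ by $(x-b)(x-c)$, so they vanish
at these points. Consequently $\Pi$ and $K$ act on the vector
$(f(y_0),\dots,f(y_N))$ by 3-diagonal matrices. Their entries are
finite, because the denominator in \eqref{dd} is the difference of the
two exchanged points. By \eqref{H_def}, $H$ acts by a 5-diagonal matrix.

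Explicitly, setting $x=y_s$ in \eqref{main} gives, for $f=P_n$,
\begin{equation}\label{five}
\sum_{i=1}^2\Big[U_i(s)\big(f(y_{s+i})-f(y_s)\big)
+V_i(s)\big(f(y_{s-i})-f(y_s)\big)\Big]=2nf(y_s),
\end{equation}
where
$$
(U_2,U_1,V_1,V_2)(s)=
\begin{cases}
(E_1,G_1,G_2,E_2)(y_s),& s \text{ even},\\
(E_2,G_2,G_1,E_1)(y_s),& s \text{ odd}.
\end{cases}
$$
With \eqref{abc} and \eqref{coef}, these are the sixteen expressions of
\cite[Section 5]{TVZ}. The terms which would leave the grid vanish by
\eqref{coef}. If $y_s$ is one of the poles $\pm1,\pm3$, the coefficients
are understood by continuity in $\alpha,\beta$. The limits exist, since
for generic parameters the remaining coefficients are entries of the
5-diagonal matrix just described.

Next put $\omega(x)=\prod_{s=0}^N(x-y_s)$. Since $H$ acts on grid values
by a matrix, $H\omega$ vanishes on the grid. By the Theorem it has degree
$N+1$ and leading coefficient $2(N+1)$. Hence $H\omega=2(N+1)\omega$.
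The eigenvalues of $H$ are simple, so
\begin{equation}\label{char}
P_{N+1}(x)=\prod_{s=0}^N(x-y_s).
\end{equation}
Thus the $y_s$ are the eigenvalues of the Jacobi matrix of size $N+1$.
In the positive case they are therefore the points on which
$P_0,\dots,P_N$ are orthogonal.

Let $A$ and $B$ be the operators induced by $H$ and $X$ on the
$(N+1)$-dimensional space of functions on the grid. In the basis
$P_0,\dots,P_N$, the matrix $A$ is diagonal and $B$ is 3-diagonal, by
\eqref{rec} and \eqref{char}. In the basis of delta functions at the
points $y_s$, the matrix $B$ is diagonal and $A$ is 5-diagonal. This is
the generalized Leonard pair of \cite{TVZ}.

\section{Absence of the Leonard duality}

It is observed in \cite{TVZ} that the limit $q\to-1$ does not produce a
3-term equation. For completeness we check that no other construction
can produce one. Assume the positivity conditions, and let $L$ be an
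operator on the functions on the grid such that $LP_n=\lambda_nP_n$,
with distinct $\lambda_0,\dots,\lambda_N$.

(i) {\it If $N\ge2$, then $L$ is not 3-diagonal on the grid
$y_0,\dots,y_N$.} Suppose that it is. The operators $L$ and $\Pi$
commute, and the $(0,2)$ entry of $\Pi L=L\Pi$ gives $F(y_0)L_{12}=0$.
Here $F(y_0)\ne0$, because $b-a$ is a factor of $u_1$. So $L_{12}=0$,
and the upper left $2\times2$ block of $L$ multiplies each vector
$(P_n(y_0),P_n(y_1))$ by $\lambda_n$. For $n=0,1,2$ the first components
are $1$, $b-a$ and $r_1(b-a)$, which are nonzero as $u_1u_2\neq0$. The
block would thus have three distinct eigenvalues, which is impossible.

(ii) {\it If $N\ge5$ and $a\ne-1$, then $L,B$ is not a Leonard pair,
whatever the ordering of the grid.} Recall that in a Leonard pair each
operator is irreducible 3-diagonal in some eigenbasis of the other. By
\cite[Theorem 1.5]{TV}, such a pair satisfies an Askey--Wilson relation
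$$
L^2B-\rho LBL+BL^2-\mu(LB+BL)-\nu B=g(L),
$$
with scalars $\rho,\mu,\nu$ and a polynomial $g$ of degree at most $2$.
Put $\Phi(z,w)=z^2-\rho zw+w^2-\mu(z+w)-\nu$. In the basis $P_n$ the
relation gives
$$
\Phi(\lambda_0,\lambda_1)=0,\qquad
B_{nn}\Phi(\lambda_n,\lambda_n)=g(\lambda_n),
$$
where $B_{nn}$ alternates between $a$ and $-a-2$. The polynomials
$a\Phi(z,z)-g(z)$ and $(a+2)\Phi(z,z)+g(z)$ have degree at most $2$ and
at least three zeros each, so both vanish. Adding them, we get
$\Phi(z,z)\equiv0$, that is, $\Phi(z,w)=(z-w)^2$. Then
$\lambda_0=\lambda_1$, a contradiction.

Some restriction on the parameters is needed in (ii). For odd $N$ and
$\alpha=\beta=0$ one has $a=-1$ and $u_n=4n(N+1-n)$, so that the $P_n$
are symmetric Krawtchouk polynomials, up to an affine change of
variable.

\end{document}
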